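# Fibered and non-fibered toric hypersurface Calabi-Yau threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient lattice condition for a class of toric hypersurface Calabi-Yau threefolds $w^2=f$ to have a genus one fibration, toric or not, in some flop phase. It shows that the Kreuzer-Skarke threefold with Hodge numbers $(140,62)$ that lacks a toric fibration has no genus one fibration in any phase. The bound $h^{1,1}\ge141$, which forces a fibration in this database, is therefore optimal. We also find a fibered threefold among the 25,370 cases left over by the most recent computer search.

## 1 Introduction

Calabi-Yau threefolds with an elliptic or genus one fibration are much better understood than Calabi-Yau threefolds in general. They form finitely many families up to birational equivalence [1], and they underlie six-dimensional F-theory. A large Picard number is expected to make such a fibration likely [2, 3], so it is natural to ask how large $h^{1,1}$ can be without one.

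The main source of evidence is the set of hypersurfaces [4] associated with the 473.8 million reflexive 4D polytopes [5]. Huang and Taylor [3, 6] found that only 29,223 of these polytopes lack a reflexive 2D subpolytope, and that the largest $h^{1,1}$ among the exceptions is 140. The toric fibrations were then classified in [7]. Anderson, Gray, Nally and Taylor [8] found that 3,853 of the exceptions can be enlarged to fibered polytopes without changing $h^{1,1}$, which signals a hidden fibration. This leaves 25,370 cases.

These tests can find a fibration but cannot exclude one. Indeed, it was suggested in [6] that the exceptions at large $h^{1,1}$ might have fibrations that the polytope does not show. For complete intersections, fibrations have been excluded using the Kähler cone [9]. Here one would need to control every flop phase of a threefold with Picard number above 100.

In this paper we decide the question for a class of double covers of toric threefolds, without computing any Kähler cone. There are three results.

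- **Theorem A** is an exact criterion for a fibered phase. For favorable polytopes in our class, it shows that a 2D subpolytope is necessary as well as sufficient.
- **Theorem B** shows that four of the seven exceptions with $h^{1,1}\ge111$, including the one with $h^{1,1}=140$, have no fibered phase. To our knowledge, 140 is the largest Picard number for which this has been proved for any Calabi-Yau threefold.
- **Theorem C** gives a fibered threefold among the 25,370 remaining cases, so the test of [8] is also incomplete.

The fibrations we encounter come from lines through a point or lines meeting two skew lines. These classical constructions were applied to double octics in [10]. We exclude other fibrations with multiplicity inequalities of Noether-Fano type, as is done for Fano threefolds in [11]. All calculations are by hand; the published scans are used only to locate our examples in the database.

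Section 2 establishes the criterion, Section 3 applies it, and Section 4 discusses what remains open.

## 2 Reflexive pyramids and fibrations

For a reflexive 4D polytope $\nabla$ with dual $\Delta$, let $X$ be a smooth projective Calabi-Yau hypersurface with general coefficients and Newton polytope $\Delta$. We use the following facts from [4, §4].

The complement of the torus in $X$ is a union of divisors $D_v$, labeled by the nonzero lattice points $v\in\nabla$. The divisor $D_v$ is cut out by the terms of the equation that pair to $-1$ with $v$, and a monomial $m$ has order $\langle m,v\rangle$ along it. These divisors have $h^{1,1}+4$ irreducible components in total, which span $H^2(X,\mathbb Q)$. The polytope is *favorable* if every nonempty $D_v$ is irreducible.

### 2.1 Fibrations, flops and deformations

We call $X$ *fibered* if it is birational to a genus one fibration over a surface. No section is required. The first lemma collects standard facts.

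**Lemma 1.**

(a) Suppose $X$ has a dominant rational map to a surface whose general fibers have components of geometric genus at most one. After Stein factorization, the general fiber is a smooth complete genus one curve, near which the map is a morphism. Some smooth projective flop phase of $X$ has a genus one fibration.

(b) Suppose the very general member of a one-parameter family is fibered. If a reduced irreducible member is birational to a Calabi-Yau threefold $X'$, then $X'$ is fibered.

(c) A birational genus one fibration of a smooth Calabi-Yau threefold extends to its small deformations.

*Proof.* (a) Resolve the map. The canonical divisor upstairs is effective and is supported on the whole exceptional locus. Its degree on a general fiber is $2g-2\le0$, so $g=1$ and the fiber misses that locus. A very ample system on the base gives a movable divisor on $X$ of degree zero on the fiber. This divisor becomes nef after flops, which preserve smoothness [12, 13]. It is then semiample [14] and defines the fibration.

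(b) After a finite base change, the function field of the family is a genus one extension of a subfield. The special member defines a discrete valuation. The corresponding extension of residue fields has transcendence degree one. Its genus is at most one, since genus does not increase under reduction. Now apply (a).

(c) Flops deform [15, §§11–12], and so do genus one fibrations when $H^2(\mathcal O_X)=0$ [16]. ∎

In particular, being fibered is invariant in smooth projective families. Also, if $\nabla\subset\nabla'$ and $\nabla$ gives a fibered threefold, then so does $\nabla'$, because $\Delta'\subset\Delta$.

**Lemma 2.** If $\nabla\subset\nabla'$ are reflexive, then $h^{1,1}(\nabla')\ge h^{1,1}(\nabla)$. Suppose equality holds, and let $F,F'$ be general equations for $X,X'$. After a finite base change, the family $F'+\tau F=0$ has a smooth projective model near $\tau=0$ whose central fiber is a phase of $X'$.

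*Proof.* Let $Y,Y'$ be the ambient toric varieties, and let $X_0=\{F'=0\}\subset Y$. Every ray of $Y$ is a ray of $Y'$. The divisors $X_0$ and $X'$ are the polar divisors of the same rational 4-form, so $(Y,X_0)$ and $(Y',X')$ have the same discrepancies. Hence $(Y,X_0)$ is plt, and $X_0$ has canonical singularities and trivial canonical class.

Make a base change so that the components of the $D_v$ have no monodromy. By inversion of adjunction [17, Theorem 5.50], the total space and its central fiber form a plt pair. Take a small $\mathbb Q$-factorialization [18]. Its central fiber $X_1$ is again canonical, with trivial canonical class.

Every divisor class on the general fiber now extends to a $\mathbb Q$-Cartier class $D$. Suppose $D$ is numerically trivial on $X_1$, and let $H$ be relatively ample. Then $DH^2=D^2H=0$ on every fiber, so $D$ is numerically trivial on the general fiber by the Hodge index theorem.

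A $\mathbb Q$-factorial terminalization $X''\to X_1$ is a smooth phase of $X'$ [13]. Thus
$$h^{1,1}(\nabla)\le\rho(X_1)\le\rho(X'')=h^{1,1}(\nabla').$$
Equality forces $X''=X_1$. ∎

Together, the lemmas show that all 3,853 cases found in [8] are fibered. For some of these cases, this was stated there as an expectation.

### 2.2 Double covers and the criterion

Let $N=\mathbb Z^3$, with dual lattice $M$ and torus $T$. Let $Q\subset N_{\mathbb R}$ be a lattice polytope with the origin in its interior and every facet at lattice distance one or two from the origin. Then
$$P=\{m:\langle m,q\rangle\ge-2\text{ for all }q\in Q\}$$
is a lattice polytope, and
$$\nabla=\operatorname{conv}\{(1,0),(-1,Q)\},\qquad \Delta=\operatorname{conv}\{(1,0),(-1,P)\}$$
are dual reflexive polytopes. Every reflexive 4D pyramid of height two has this form. The threefold is
$$y^2+by+c=0,\qquad\text{or}\qquad w^2=f,\quad w=y+b/2,\quad f=b^2/4-c. \tag{1}$$
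Here $b$ and $c$ are general Laurent polynomials supported in $P/2$ and $P$. The involution $\iota:w\mapsto-w$ is birational, hence an isomorphism of $X$ in codimension one.

Put $h(n)=-\min_P\langle\cdot,n\rangle$. This function is subadditive, and it takes positive integer values on $N\setminus0$. We have $Q=\{h\le2\}$. Set
$$\Lambda=\{r\in N:h(r)=1\}.$$

For $r\in\Lambda$, let $F_r$ be the face of $P$ on which $r$ equals $-1$, and let $c_r$ be the corresponding part of $c$. Let $\ell_r$ be the number of irreducible factors of $c_r$, and $\hat F_r$ the Newton polytope of one factor. There are three cases:

- If $F_r$ is a polygon, then $\ell_r=1$ and $\hat F_r=F_r$.
- If $F_r$ is an edge, then $\ell_r$ is its lattice length and $\hat F_r$ is a parallel primitive segment.
- If $F_r$ is a vertex, then $\ell_r=0$.

We assume throughout that

> $(*)$ no facet of $Q$ at lattice distance one has an interior lattice point.

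The boundary of $X$ then consists of the following divisors.

1. The apex gives the divisor $y=c=0$.
2. Each lattice point $q\in\partial Q$ gives a divisor $D_q$. Its equation is $w^2=f_q$, where $f_q$ is the part of $f$ of order $-2$. It is reducible only if $f_q$ is a single monomial with exponent in $2M$, which is exactly what $(*)$ excludes.
3. Each point $(0,r)$ with $r\in\Lambda$ gives one divisor $D_\Gamma$ for each component $\Gamma$ of $\{c_r=0\}$. We view $\Gamma$ as a curve in the boundary of the partial compactification $\mathbb C\times(\mathbb C^*)^2$ of $T$ defined by $r$. On $D_\Gamma$ the coordinate $y$ is free.

Thus every favorable pyramid of height two satisfies $(*)$, and $(*)$ implies
$$h^{1,1}=|\partial Q\cap N|+\sum_{r\in\Lambda}\ell_r-3. \tag{2}$$

A *relation of length* $k$ is an identity
$$q_a+q_b+r_1+\dots+r_k=0, \tag{3}$$
where $q_a,q_b$ are nonzero lattice points of $Q$, and $r_j\in\Lambda$ with $\ell_{r_j}>0$. Terms may repeat. The *degree* of a polytope $K\subset M_{\mathbb R}$ with respect to (3) is
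$$\deg K=-\sum_{n\text{ a term of (3)}}\ \min_K\langle\cdot,n\rangle .$$
The degree is translation invariant, homogeneous and monotone under inclusion. It is at least the width of $K$ with respect to any single term.

**Theorem A.** *Assume $(*)$. Then $X$ is fibered if and only if there is a relation of length $k\le2$ with $\deg\hat F_{r_j}=1$ for every $j$.*

*If $\nabla$ is favorable, the following are equivalent: $X$ is fibered; $Q$ contains a pair of nonzero lattice points $\pm q$; $\nabla$ has a reflexive 2D subpolytope.*

A relation of length zero is a pair $\pm q$. The plane through the apex and $(-1,\pm q)$ then contains a reflexive subpolytope. Any reflexive 2D subpolytope makes $X$ fibered: the translates of its subtorus meet $X$ in curves whose Newton polygon has one interior point.

We may therefore assume for the rest of this section that $Q$ has no such pair. Equivalently,

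> (U) every nonzero lattice point of $Q$ takes a value $\ge3$ on $P$.

### 2.3 Lattice relations

Condition (U) leaves very few relations.

**Lemma 3.** The points of $\Lambda$ satisfy no nontrivial linear relation with nonnegative coefficients. Moreover, every relation (3) is of one of two kinds:

(i) $k\in\{1,2\}$, and its terms span a space of dimension $k+1$;

(ii) $k=6$, and it is twice an identity $q+r_1+r_2+r_3=0$.

*Proof.* Consider an identity $\sum\beta_iq_i+\sum\alpha_jr_j=0$ with nonnegative real coefficients, $q_i\in(Q\cap N)\setminus0$ and $r_j\in\Lambda$. Define its weight to be $W=2\sum\beta_i+\sum\alpha_j$. Then
$$\beta_i\le W/5,\qquad \alpha_j\le W/4,\qquad \min(\alpha_i,\alpha_j)\le W/5\quad(i\ne j). \tag{4}$$
To see this, evaluate the identity at a point of $P$ where $q_i$, $r_j$ or $r_i+r_j$, respectively, is at least 3. Such points exist by (U). Bound the other terms using $q\ge-2$ and $r\ge-1$.

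A nonnegative relation within $\Lambda$ could be reduced to one with at most four terms. It would give $W\le W/4+3W/5$, which is impossible. This proves the first assertion.

Next we show that, for a nontrivial nonnegative identity,
$$\beta q+\alpha_1r_1+\alpha_2r_2+\alpha_3r_3=0\quad\Longrightarrow\quad q+r_1+r_2+r_3=0. \tag{5}$$
Normalize $W=1$. By (4), all four coefficients lie in $[3/20,1/4]$. Put $n=q+\sum r_j$. Then
$$n=(1-4\beta)q+\sum(1-4\alpha_j)r_j,\qquad -n=(\tfrac{20}3\beta-1)q+\sum(\tfrac{20}3\alpha_j-1)r_j .$$
All these coefficients are nonnegative, so $h(n)\le1$ and $h(-n)\le5/3$. Hence $n=0$ by (U).

Now take a relation (3) with $k\le3$. Suppose its terms satisfy a second, independent linear relation. By adding a multiple of (3) and rescaling, we can make its smallest coefficient 0 and its largest 1. This relation and its complement in (3) each have weight at least 4, by (4). But their weights sum to $4+k\le7$. So the terms span a space of dimension $k+1\le3$. Since (U) excludes $k=0$, we have (i).

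Suppose $k\ge4$. Consider all expressions $-q_a-q_b=\sum_{r\in\Lambda}\alpha_rr$ with $\alpha_r\ge0$. By the first assertion they form a bounded polytope. Choose a vertex maximizing $\sigma=\sum\alpha_r$. It uses at most three points, which are linearly independent, and $\sigma\ge k$.

For any nonnegative identity
$$(1+t)q_a+(1-t)q_b+\alpha_1r_1+\alpha_2r_2+\alpha_3r_3=0$$
with $\sigma\ge4$, the bounds (4) give
$$\min_j\alpha_j\ge\sigma-\tfrac9{20}(4+\sigma)\ge\tfrac25 .$$
At $t=0$ this shows that our vertex uses three points, which we rename $r_1,r_2,r_3$. They form a basis of $N_{\mathbb R}$, so the $\alpha_j$ extend to affine functions of $t$.

Interchanging $q_a$ and $q_b$ if needed, we may assume that $\sigma(t)$ is nondecreasing. The $\alpha_j$ then stay at least $2/5$ up to $t=1$. There, (5) gives $q_a+r_1+r_2+r_3=0$. Hence $k\le\sigma(1)=6$.

For any $r\in\Lambda$, the vector $-r$ lies in a cone generated by three of $q_a,r_1,r_2,r_3$. This cone must involve $q_a$, by the first assertion. Then (5) shows that $r$ is the omitted $r_j$. Thus $\Lambda=\{r_1,r_2,r_3\}$.

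For $4\le k\le6$, the bounds (4) allow only the multiplicities $(2,1,1)$ and $(2,2,2)$ in (3), up to order. The first gives $q_b=-r_1$, contrary to (U). The second is (ii). ∎

### 2.4 From fibrations to relations

**Lemma 4.** Let $E$ be a general fiber of a birational genus one fibration of $X$.

(a) The curve $E$ is $\iota$-invariant, and $C=E/\iota\cong\mathbb P^1$. The vectors recording the orders of the monomials, at the points where $C$ leaves $T$, form a relation (3). At the point with vector $r_j$, the curve meets a component $\Gamma_j$ of $\{c_{r_j}=0\}$.

(b) There is a net of Laurent polynomials with no common factor and with two-dimensional image, with the following property. If $G$ is the Newton polytope of a general member and $\mu_j$ is its multiplicity along $\Gamma_j$, then
$$0<\deg G=\sum_j\mu_j,\qquad \mu_j\deg\hat F_{r_j}\le\deg G. \tag{6}$$

*Proof.* The involution fixes all functions on $T$ and sends $y$ to $-y-b=c/y$. This function has order $-1$ along $D_q$ and order $0$ along $D_\Gamma$, as $y$ does. Hence $\iota$ preserves each $D_q$ and each $D_\Gamma$. The divisor of $y$ expresses the apex class in terms of the $D_q$. So $\iota$ acts trivially on $H^2(X,\mathbb Q)$.

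A divisor coming from the base has degree zero on $E$, and therefore so does its image under $\iota$. It follows that $\iota$ permutes the fibers. By Lemma 1(a), a general $E$ avoids any given subset of codimension two and meets any given divisor transversally.

We next find the divisors fixed pointwise by $\iota$. One is the closure $R$ of $\{w=0\}$ in the torus. A lattice point $q\in\partial Q$ is either primitive or equal to $2r$ with $r\in\Lambda$. If $q=2r$, all functions on $T$ have even order along $D_q$, so the double cover ramifies and $D_q$ is fixed. No other divisor is fixed pointwise, because along each of them some monomial multiple of $w$ is a unit.

Write $e_q=E\cdot D_q$. Since $\operatorname{div}w=R-\sum_qD_q$, the number of fixed points on $E$ is
$$\sum_{q\text{ primitive}}e_q+2\sum_{q=2r}e_q. \tag{7}$$
Suppose this vanishes. Then $E$ misses all the $D_q$, and hence also the apex divisor. The complete curve $E$ must then meet some $D_\Gamma$. Monomials have degree zero on $E$, so we obtain a nonnegative relation within $\Lambda$, contradicting Lemma 3.

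So $E$ contains a fixed point and is $\iota$-invariant. By Riemann-Hurwitz, $C\cong\mathbb P^1$ and (7) equals 4.

The points of $E$ on a divisor $D_q$ with $q$ primitive come in pairs, each giving a point of $C$ with order vector $q$. A point on $D_{2r}$ gives a point of $C$ with order vector $r$. By (7), there are exactly two points of these kinds on $C$. Call their vectors $q_a$ and $q_b$. The points of $E$ on the $D_\Gamma$ also come in pairs, and give the $r_j$. The order vectors sum to zero, which proves (a).

For (b), choose two algebraically independent $\iota$-invariant functions on the base. They are functions on $T$, so we can write them as $g_1/g_0$ and $g_2/g_0$, where the $g_i$ have no common factor. Let $g$ be a general linear combination of the $g_i$.

The cover (1) is finite over $T$, so a general $C$ avoids the common zeros of the $g_i$ in $T$. The $g_i$ are proportional on $C$. Hence the zeros and poles of $g|_C$ lie among the $k+2$ points in (a).

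At the first two points, the orders of $g$ are $\min_G\langle\cdot,q_a\rangle$ and $\min_G\langle\cdot,q_b\rangle$. For the others, choose a monomial $t$ pairing to 1 with $r_j$. Near a general point of $\Gamma_j$, the functions $t$ and $\gamma=tc$ are transverse coordinates, and (1) reads
$$\gamma/t=-(y^2+by).$$
Thus $D_{\Gamma_j}$ covers the exceptional divisor of the blow-up of $\Gamma_j$. The order of $g$ there is $\min_G\langle\cdot,r_j\rangle+\mu_j$. Summing all the orders gives $\deg G=\sum\mu_j$.

The leading part of $g$ with respect to $r_j$ is divisible by the $\mu_j$-th power of the equation of $\Gamma_j$. So $G$ contains a translate of $\mu_j\hat F_{r_j}$, which gives the second inequality in (6). Finally, $\dim G\ge2$ and the terms of (3) span at least a plane. Some term is therefore nonconstant on $G$, so $\deg G>0$. ∎

### 2.5 Proof of the criterion

We treat the three lengths allowed by Lemma 3 in turn.

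**Length one.** By (U), $P$ contains points where $(q_a,q_b,r_1)$ takes the values $(3,-2,-1)$ and $(-2,3,-1)$. Since $\deg P\le5$, we get $\deg F_{r_1}=5$. If the relation comes from a fibration, (6) gives $\deg\hat F_{r_1}=1$.

Conversely, suppose $\deg\hat F_{r_1}=1$. Then $F_{r_1}$ is an edge of length five. Choose monomials $u,v$ pairing to $(1,0)$ and $(0,1)$ with $(q_a,q_b)$, such that $u/v$ is the primitive step along the edge. This is possible because $r_1$ is primitive. Complete them to coordinates $u,v,s$, with $s$ pairing to $(0,0)$.

Then $u^2v^2f$ is a quintic in $u,v$, and its top part is proportional to $\prod_{i=1}^5(u-\lambda_iv)$. It has degree at most four on each line where $s$ and $u-\lambda_1v$ are constant. So $X$ is fibered by Lemma 1(a).

**Length six.** Let $\deg_0=\frac12\deg$ be the degree attached to $q+r_1+r_2+r_3=0$. By (U), there is a point of $P$ where $q=3$, and it lies on all three faces $F_{r_j}$. There is also a point where $r_2+r_3=3$. It lies on $F_{r_1}$ and has $q=-2$. Hence $\deg_0F_{r_1}=5$, and likewise for $r_2$ and $r_3$.

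So each $\deg_0\hat F_{r_j}$ is 1 or 5. For a fibration they cannot all be 5, since (6) would give $\deg G\le\frac6{10}\deg G$. Say $\deg_0\hat F_{r_1}=1$. Then $q+(r_2+r_3)+r_1=0$ is a relation of length one for which $\hat F_{r_1}$ has degree one. The criterion therefore holds.

**Length two.** The four terms define a finite cover of $T$ by the torus of a $\mathbb P^3$ with coordinates $z_a,z_b,z_1,z_2$. This cover is étale along the open orbits of the planes $z_1=0$ and $z_2=0$.

The function $f$ pulls back to $f_6/(z_a^2z_b^2z_1z_2)$, with $f_6$ a sextic. We identify lattice points of $P$ with sextic monomials. Then $F_j=F_{r_j}$ consists of the monomials not involving $z_j$. The curve $\Gamma_j$ pulls back to a reduced curve $\Gamma_j'$ of degree $d_j=\deg\hat F_{r_j}$ in the plane $z_j=0$. By (U),
$$F_1\cup F_2\text{ contains a monomial divisible by }z_a^5\text{ and one divisible by }z_b^5. \tag{8}$$
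In particular, the exponent of $z_a$ varies by at least four on $F_1\cup F_2$.

We will also use the following observation. Suppose $\Gamma'_1$ and $\Gamma'_2$ meet at a point that is not a coordinate point. This point is a common root of the lowest-order part of $c_{r_1}$ in $z_2$ and the lowest-order part of $c_{r_2}$ in $z_1$. These two parts have equal or disjoint supports. The coefficients are general, so the supports are equal. Thus $F_1\cap F_2$ is an edge, and the root is simple.

*Necessity.* Suppose the relation comes from a fibration. The curves $C$ lift to lines meeting $\Gamma'_1$ and $\Gamma'_2$. The net lifts to a net of surfaces of degree $\mu_1+\mu_2$. Two general members meet in a moving curve as well as in the $\Gamma'_j$, so Bézout's theorem gives
$$(\mu_1+\mu_2)^2>d_1\mu_1^2+d_2\mu_2^2 .$$
One of the $d_j$ is therefore 1. Say $d_2=1$, and let $p$ be the point where the line $\Gamma'_2$ meets $z_1=0$.

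On a line joining $\Gamma_1'$ to $\Gamma_2'$, the multiplicities account for all zeros of the net, so the line is contracted. A general plane through $\Gamma'_2$ is not contracted, so it cannot contain two pencils of such lines. It contains at least one, because the lifts of the curves $C$ cover a dense set. Hence
$$\operatorname{mult}_p\Gamma'_1=d_1-1. \tag{9}$$
We assume $d_1\ge2$ and derive a contradiction.

First suppose that $p$ is not a coordinate point. By the observation above, $F_1\cap F_2$ is an edge and $\operatorname{mult}_p\Gamma_1'=1$, so $d_1=2$. Since $d_2=1$, the primitive step of this edge is $z_a/z_b$. So $F_1$ is not the edge itself, and must be a polygon of degree two. The face $F_2$ is either the edge or a polygon of degree one. The exponent of $z_a$ then varies by at most three on $F_1\cup F_2$, contradicting (8).

We may therefore take $p=(1:0:0:0)$. Then $F_2$ is an edge with step $z_b/z_1$, on which $z_a$ has a constant exponent $t\le5$. By (9), the exponent of $z_a$ varies by exactly one on $\hat F_{r_1}$. So either it varies by one on $F_1$, or $F_1$ is an edge along which it changes by one at each step.

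- Suppose $t=5$. Then $F_2=\{z_a^5z_b,\,z_a^5z_1\}$. By (8), $F_1$ contains $z_b^5z_2$ as well as $z_a^5z_b$. But five equal integral steps cannot change the exponent of $z_2$ by one.
- Suppose $t\le4$ and $F_1$ is an edge with at least two steps. By (8), it starts at $z_a^5z_2$. Its step is $z_a^{-1}z_b^iz_2^{1-i}$ for some $i$. Nonnegativity of the exponents forces $i\in\{0,1\}$, so $d_1=1$.
- In the remaining case, $F_1$ contains $z_a^5z_2$, and all its monomials are divisible by $z_a^4$. The monomial divisible by $z_b^5$ lies in $F_2$, so $t\le1$ and the faces are disjoint. Every monomial of $F_1$ is then divisible by $z_a^4z_2$, and again $d_1=1$.

Each case is contradictory. Hence $d_1=d_2=1$.

*Sufficiency.* Suppose $d_1=d_2=1$. We claim that the lines $\Gamma_1'$ and $\Gamma_2'$ can be chosen skew.

If they meet at $(1:0:0:0)$, the exponent of $z_a$ is constant on each face. By (8), one face is $\{z_a^5z_b,\,z_a^5z_j\}$ with $j=1$ or $2$. The monomial $z_a^5z_b$ lies in both faces, so that exponent is 5 throughout, contradicting (8). The point $(0:1:0:0)$ is excluded in the same way.

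If they meet elsewhere, the faces share an edge. If this edge has length one, both faces have degree one, again contradicting (8). Otherwise both faces equal the edge, and choosing different roots gives skew lines.

Write the skew lines as $L_j=z_j=0$. The fibers of $(L_1/z_1,L_2/z_2)$ are the lines meeting both. Suitable powers of these two functions descend to $T$. On each fiber, the branch octic $z_1z_2f_6$ has two double zeros, so the double cover has genus at most one. Lemma 1(a) shows that $X$ is fibered.

**The favorable case.** It remains to show that, under (U), no relation satisfies the criterion when all $\ell_r\le1$. Length one requires $\ell_{r_1}=5$, so it cannot occur.

For length two, both faces would have degree one. By (8) and symmetry, $z_a^4$ would divide every monomial of $F_1$, and $z_b^4$ every monomial of $F_2$. No monomial of $P$ could then involve only $z_a,z_1$, or only $z_b,z_2$. This says that $|\langle\cdot,q_a+r_1\rangle|\le2$ on $P$, contrary to (U). The proof of Theorem A is complete. ∎

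## 3 Results

### 3.1 Non-fibered threefolds at large $h^{1,1}$

According to [6], the polytopes with $h^{1,1}\ge111$ and no reflexive 2D subpolytope have Hodge numbers
$$(140,62),\quad(114,60),\quad(113,61)\times2,\quad(112,62),\quad(111,63)\times2. \tag{10}$$

**Theorem B.** *The four threefolds in (10) with $h^{1,1}=140,112,111,111$ are not fibered. Neither is any threefold related to them by flops and smooth projective deformations. Exactly one reflexive 4D polytope with $h^{1,1}\ge115$ gives a non-fibered threefold, and it has $h^{1,1}=140$.*

*Proof.* We use shifted coordinates $(\xi,\eta,\zeta)=q+(2,2,2)$. Define $Q_1,\dots,Q_4$ to have the common vertices
$$(0,0,0),\quad(2,0,0),\quad(2,1,0),\quad(3,0,5),\quad(1,5,0),$$
together with the following further vertices:

- $Q_1$: $(0,0,20),\ (0,6,0),\ (0,6,2)$;
- $Q_2$: $(0,0,14),\ (0,7,0),\ (1,5,1)$;
- $Q_3$: $(0,0,14),\ (0,6,0),\ (0,6,2)$;
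- $Q_4$: $(0,0,14),\ (0,6,0),\ (0,6,2),\ (1,5,1)$.

The table lists their facets, with lattice distances from $(2,2,2)$ and areas. A unimodular triangle has area one.

| Facet | Distance | $Q_1$ | $Q_2$ | $Q_3$ | $Q_4$ |
|---|---|---|---|---|---|
| $\xi\ge0$ | 2 | 132 | 98 | 96 | 96 |
| $\eta\ge0$ | 2 | 70 | 52 | 52 | 52 |
| $\zeta\ge0$ | 2 | 17 | 18 | 17 | 17 |
| $5\xi+3\eta+\zeta\le20$ | 2 | 21 | – | 3 | – |
| $3\xi+2\eta+\zeta\le14$ | 2 | – | 22 | 18 | 21 |
| $\xi+\eta\le6$ | 2 | 2 | – | 2 | 3 |
| $5\xi-\zeta\le10$ | 2 | 1 | 1 | 1 | 1 |
| $20\xi+5\eta-3\zeta\le45$ | 1 | 1 | 1 | 1 | 1 |
| $5\xi+2\eta\le15$ | 1 | – | 1 | – | 1 |
| $2\xi+\eta\le7$ | 1 | – | 1 | – | – |
| Total area $A$ | | 244 | 194 | 190 | 192 |

All distances are one or two, so the pyramids are reflexive. The facets at distance one are unimodular triangles, so $(*)$ holds. By Pick's theorem the number of boundary lattice points is $A/2+2$, which gives $124,99,97,98$.

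The points $r$ with $\ell_r>0$ correspond to the points with even coordinates on the edges of $Q_i$, including vertices. These are:

- 11 points on the $\zeta$-axis for $Q_1$, and 8 for the others;
- three more on the $\eta$-axis;
- three more on the slanted edge of the facet $\xi=0$;
- two with $(\xi,\eta)=(2,0)$;
- the point $(2,2,4)$, for $Q_3$ only.

The totals are $19,16,17,16$.

Each edge with such a point in its interior lies between two of the first five facets in the table. The corresponding vertices of $P$ are
$$(1,0,0),\quad(0,1,0),\quad(0,0,1),\quad(-5,-3,-1),\quad(-3,-2,-1).$$
Their pairwise differences are primitive. Hence all $\ell_r\le1$, and the pyramids are favorable. Formula (2) gives $h^{1,1}=140,112,111,111$.

In each case $P$ contains the four points
$$(0,0,1),\quad(-5,0,1),\quad(-40,-10,6),\quad(-15,-5,1).$$
The first three come from facets in the table. The last corresponds to the inequality $15\xi+5\eta-\zeta\le40$, which holds at every vertex.

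These four points are affinely independent and congruent modulo 5. So $P$ has width at least five with respect to every nonzero $q\in N$, and $Q_i$ has no pair $\pm q$. By Theorem A, the four threefolds are not fibered, and their polytopes have no reflexive 2D subpolytope.

The polytopes therefore appear in (10). The last two are inequivalent because they have different numbers of vertices. The remaining assertions follow from Lemma 1 and the list (10). ∎

Explicitly, the threefold with $h^{1,1}=140$ is birational to $w^2=f(u,v,s)$, where $f$ is general with Newton polytope spanned by
$$1,\quad u^5,\quad v^5,\quad sv^5,\quad s^2u^3v,\quad s^3u^3,\quad s^7 .$$

By Lemma 1(b), every reflexive 4D polytope contained in one of the four pyramids also gives a non-fibered threefold. It need not be favorable or a pyramid.

### 3.2 A fibration not detected by adding rays

We return to unshifted coordinates $(n_1,n_2,n_3)$ on $N$, with corresponding torus coordinates $u,v,s$. Let $\Pi$ be the triangle with vertices $(1,0),(0,1),(-2,-2)$, and put
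$$Q_5=\operatorname{conv}\big(\Pi\times[0,2],\ (-2,-2,-1)\big).$$
Its facets are
$$n_3\le2,\quad 3n_1-2n_2\ge-2,\quad 3n_2-2n_1\ge-2,\quad n_1+n_2\le1,\quad n_1+n_2-5n_3\le1 .$$
The last two are a $1\times2$ rectangle and a unimodular triangle, so $(*)$ holds. After rescaling $w$, the threefold is
$$w^2=\sum_{i+j\le5}a_{ij}(s)\,u^iv^j+\frac{u^2v^2}{s},\qquad \deg a_{ij}\le10-2(i+j). \tag{11}$$

There are 12 boundary lattice points. The only nonzero $\ell_r$ are 5, for $r=(-1,-1,0)$, and 1, for $r=(-1,-1,1)$. Hence $h^{1,1}=15$.

**Theorem C.** *The threefold (11) is fibered. However, every reflexive polytope $\nabla'$ that contains its polytope $\nabla$ and has a reflexive 2D subpolytope satisfies $h^{1,1}(\nabla')>15$. In particular, $\nabla$ is among the 25,370 polytopes remaining in [8].*

*Proof.* The relation $(1,0,0)+(0,1,0)+(-1,-1,0)=0$ satisfies the criterion of Theorem A, so $X$ is fibered.

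We first find all its fibrations. Condition (U) holds, because (11) contains $1,u^5,v^5$ and $s^{10}$. On $Q_5$ we have $n_1+n_2\le1$, with $n_3\ge0$ wherever equality holds. Both possible vectors $r_j$ have $n_1+n_2=-2$ and $n_3\ge0$. So the relation above is the only one. By Lemma 4(a), the fibers of every fibration lie over lines on which $s$ and one of five linear forms $u-\lambda_iv$ are constant.

Now suppose that $\nabla'\supset\nabla$ has a reflexive 2D subpolytope and $h^{1,1}(\nabla')\le15$. By Lemma 2, equality holds, and $X$ deforms smoothly to a phase of $X'$ through hypersurfaces in the same torus. By Lemma 1(c), the toric fibration of $X'$ is a limit of fibrations of $X$. So $s$ and some nonzero form $\alpha u+\beta v$ are constant on its general fiber $E'$.

The origin is interior to $\Delta'\subset\Delta$, so $X'$ still has an equation $y^2+b'y+c'=0$. The genus one curve $E'$ is the double cover of a line, and is therefore $\iota$-invariant.

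Suppose $\alpha\beta\ne0$. No nontrivial monomial in $u,v$ is constant on a general such line. Since the fibration is toric, some monomial $y^eu^iv^j$ with $e\ne0$ must be constant on $E'$. Then $(\iota^*y)^e=y^e$ on $X'$. This makes $b'^2/c'$ constant, which is false for general coefficients.

By the symmetry $u\leftrightarrow v$, we may therefore assume that $s$ and $v$ are constant on $E'$. The Newton polygon of $E'$ is then the projection of $\Delta'$ to the exponents of $(y,u)$. It contains $(1,0)$ and has the origin in its interior.

If $\Delta'$ contained the term $u^5$ of (11), this polygon would also contain $(-1,3)$. Then $(0,1)$ would be a second interior point, and $E'$ would have genus at least two [19]. So $\Delta'$ omits $u^5$.

Every other lattice point of $\Delta$ pairs to at least $-1$ with $(-1,q)$, for $q=(-1,0,0)$ and $q=(-1,0,2)$. Hence $\nabla'$ contains the pyramid over
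$$Q_6=\operatorname{conv}\big(Q_5,\ (-1,0,0),\ (-1,0,2)\big).$$
In $Q_6$, the facet $3n_1-2n_2\ge-2$ is replaced by
$$2n_1-n_2\ge-2,\qquad n_1-n_2\ge-1,\qquad n_1-n_2+n_3\ge-1 .$$
The last two are again a $1\times2$ rectangle and a unimodular triangle. So this pyramid is reflexive and satisfies $(*)$.

The polytope $Q_6$ has 15 boundary lattice points, and its nonzero $\ell_r$ are 4 and 1. Formula (2) gives $h^{1,1}=17$. Lemma 2 now gives $h^{1,1}(\nabla')\ge17$, a contradiction. ∎

## 4 Discussion

The scan of [6] showed that a toric hypersurface Calabi-Yau threefold with no fibered phase has $h^{1,1}\le140$. Theorem B shows that this bound is attained. The far end of the "fat tail" observed in [6] is thus a property of the threefolds themselves, and hidden fibrations cannot remove it.

It also follows that any theorem deducing a genus one fibration from $h^{1,1}\ge h_0$, for arbitrary Calabi-Yau threefolds, must have $h_0\ge141$. Our extremal example does have a pencil of K3 surfaces, obtained by fixing $s$. It is therefore consistent with the weaker expectation that a large Picard number forces a fibration of some kind.

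We have not decided all the exceptional polytopes, nor counted how many fall under Theorem A. The three cases with $h^{1,1}=113$ or $114$ are not treated here. Our proof uses an involution acting trivially on $H^2$, and a replacement for this would be needed for general polytopes. Theorem C shows that a complete classification must also allow for fibrations that no enlargement of the polytope makes toric at fixed $h^{1,1}$.
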